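\documentclass[10pt,a4paper]{amsart}
\usepackage{amssymb,enumitem,hyperref}

\newtheorem{introtheorem}{Theorem}
\renewcommand{\theintrotheorem}{\Alph{introtheorem}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{question}[theorem]{Question}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}\newcommand{\CC}{\mathbb{C}}
\newcommand{\A}{\mathbb{A}}\newcommand{\cO}{\mathcal{O}}
\newcommand{\cD}{\mathcal{D}}\newcommand{\cT}{\mathcal{T}}
\newcommand{\st}{\mathrm{st}}
\DeclareMathOperator{\SU}{SU}\DeclareMathOperator{\U}{U}
\DeclareMathOperator{\SL}{SL}\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\diag}{diag}\DeclareMathOperator{\vol}{vol}
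\DeclareMathOperator{\Nm}{Nm}\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\sgn}{sgn}\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\disc}{disc}\DeclareMathOperator{\Reg}{Reg}

\title[Isospectral ball quotients]{Ball quotients: isospectrality,\\ irregularity, and closed geodesics}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We show that the Laplace spectrum of a compact quotient of the complex $2$-ball
does not determine its Hodge numbers. We construct pairs of torsion-free
cocompact congruence lattices in $\SU(2,1)$ whose quotients are isospectral on
functions, while their irregularities differ by as much as one likes. The
multiplicities in their length spectra differ as well. The proof rests on an exact
formula for the difference between the numbers of closed geodesics in the two
surfaces.
\end{abstract}

\maketitle
\tableofcontents

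\section{Introduction}

\subsection{Isospectral ball quotients}
A \emph{ball quotient} is the quotient $X$ of the unit ball in $\CC^2$ by a
torsion-free cocompact lattice $\Gamma\subset\SU(2,1)$. It is a smooth projective
surface of general type, and its complex hyperbolic metric is, up to scale, its
only K\"ahler--Einstein metric. The spectrum of the Laplacian on functions is
therefore an invariant of the algebraic surface. We call two ball quotients
\emph{isospectral} if these spectra agree, with multiplicities.

The spectrum of a hyperbolic curve determines its genus. The spectrum of a ball
quotient determines its volume, hence its Chern numbers. These determine the Hodge
diamond up to one integer, the irregularity $q(X)=h^{1,0}(X)=b_1(X)/2$.

\begin{question}\label{q:main}
Do isospectral ball quotients have the same irregularity?
\end{question}

This is a test case for two general questions. The first is whether the spectrum of
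a congruence locally symmetric space determines its arithmetic, for instance its
zeta function; see Prasad--Rajan \cite{PR} and Rajan \cite{Raj2}. The second is
whether isospectral lattices are \emph{representation equivalent}, up to an
automorphism of the ambient group \cite{Pes}, \cite[\S4.1]{Raj2}. In our setting,
representation equivalence means that the representations
$\mathrm{L}^2(\Gamma\backslash\SU(2,1))$ are isomorphic. A positive answer to either
question would answer Question \ref{q:main} positively for congruence lattices.

The second question has a positive answer for hyperbolic $2$-orbifolds, by
Doyle--Rossetti \cite{DR}, and a negative one for hyperbolic $3$-orbifolds, by
Bartel--Page \cite{BP}. For the complex ball, all isospectral pairs that we know of
in the literature have the same Hodge numbers. We prove the following result in
Section~\ref{sec:spectra}.

\begin{introtheorem}\label{thm:A}
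For every $M\geq1$ there exist isospectral ball quotients $X_1$ and $X_2$, defined
by commensurable congruence lattices, such that $q(X_1)-q(X_2)\geq M$.
\end{introtheorem}

Since the Chern numbers agree, the numbers $h^{2,0}$ differ by the same amount as
the irregularities, and the numbers $h^{1,1}$ by twice that amount. The surfaces are
not isospectral on $1$-forms, and the lattices are not representation equivalent.
By the Weil conjectures, their zeta functions differ at every prime of good
reduction, over any common number field of definition.

The same examples separate the Laplace spectrum from the length spectrum.

\begin{introtheorem}\label{thm:B}
The surfaces in Theorem \ref{thm:A} can be chosen so that their multisets of lengths
of primitive closed geodesics are different.
\end{introtheorem}

\subsection{Our approach}
We work in the special unitary group of a hermitian form over
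$\Q(\sqrt7,i)/\Q(\sqrt7)$. The two lattices are defined by congruence conditions
that differ at one prime, where they are stably conjugate element by element. As a
result, the two surfaces have the same weighted number of closed geodesics with any
given irreducible characteristic polynomial.

Conditions at auxiliary primes then shape the discrepancy at the reducible
polynomials. We arrange that it is supported on the polynomials
\[
 P_{z,t}=(X-z^{-2})(X^2-ztX+z^2),\qquad z^4=1,
\]
with $t$ in an explicit subset of $\Z[\sqrt7]$. Theorem \ref{thm:difference} shows
that it equals
\[
 \omega(t)\,z^2\,(t-z-\bar z)(t'-z-\bar z),
\]
where $t'$ is the conjugate of $t$ and $\omega(t)>0$. In the trace formula, the
factor $t-z-\bar z$ cancels against the Weyl denominator. On functions, what remains
sums to zero over $z$. On $1$-forms there is an extra factor $z+\bar z$, and the sum
is non-zero, with the same sign for every $t$. A lower bound for class numbers then
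shows that the difference of the heat traces on $1$-forms cannot decay
exponentially, so the first Betti numbers differ.

The cancellation uses that $t'-z-\bar z$ involves only three of the four characters
of $\{z:z^4=1\}$. We do not treat balls of higher dimension.

\subsection{Comparison with other constructions}
Sunada's method \cite{Sun} produces isospectral ball quotients \cite{McR}. They are
representation equivalent, and in the K\"ahler setting the method even gives
isogenous intermediate Jacobians \cite{GMMW}. Isospectral flat manifolds with
different Betti numbers were found by Miatello--Rossetti \cite{MR}.

Vign\'eras's method \cite{Vig} uses lattices that are conjugate at every prime.
Rajan \cite{Raj1} related it to the work of Labesse--Langlands \cite{LL}: only
endoscopic automorphic forms can distinguish such lattices. The work closest to ours
is that of Bartel--Page \cite{BP}. They showed that, for quaternion algebras, these
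forms can be absent from the spectrum on functions and present in cohomology, and
they found isospectral hyperbolic $3$-orbifolds with different Betti numbers. That
principle is also at work here. However, Vign\'eras pairs cannot give examples in our
group (Remark~\ref{rmk:vigneras}), so the lattices have to be built differently.

It is known from the work of Rogawski \cite{Rog} that the first cohomology of
congruence ball quotients is endoscopic. We do not use his classification. The two
inputs that we take from endoscopy are the stabilisation of regular conjugacy
classes, due to Langlands and Kottwitz, and the fundamental lemma for $\U(3)$.

\subsection{Notation and conventions}
We write $\mu_n\subset\CC^\times$ for the group of $n$-th roots of unity, and
$1_Z$ for the indicator function of a set $Z$. We set
\[
 F=\Q(\sqrt7)\subset\R,\qquad E=F(i)=F(\sqrt{-7})\subset\CC.
\]
The non-trivial automorphism of $F$ is $t\mapsto t'$. The extension $E/F$ is
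unramified at all finite places, and it is split above $2$ and inert above $7$. The
roots of unity in $E$ form the group $\mu_4$. We denote by $\eta=\prod_v\eta_v$ the
quadratic character of $E/F$, and by $\A$ and $\A_f$ the ad\`eles and the finite
ad\`eles of $F$.

An element $\gamma\in\SU(2,1)$ is \emph{loxodromic} if its eigenvalues are
\begin{equation}\label{eq:lox}
 me^{u},\quad m^{-2},\quad me^{-u},\qquad\text{with }|m|=1\text{ and }u=u(\gamma)>0.
\end{equation}
Its centraliser is then parametrised by all $(m,u)\in\U(1)\times\R$. We give it the
measure $dm\,du$, where $dm$ has mass $1$. We normalise the metric on the ball using
the trace form on the Lie algebra, so that $\gamma$ has translation length
$\sqrt2\,u(\gamma)$.

\section{A finite abelian group}\label{sec:finite}

This section is purely combinatorial. We construct a finite abelian group together
with several diagonal representations. They will prescribe the congruence conditions
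in Section \ref{sec:lattices}.

Let $\xi=e^{2\pi i/200}$, and let $\cD$ be the group of diagonal $3\times3$ matrices
of determinant $1$ with entries in $\mu_{200}$. The only scalar matrix in $\cD$ is
the identity. The symmetric group $S_3$ acts on $\cD$ by permuting the entries, and
we write $\tau$ for the transposition $(1\,2)$. Define homomorphisms
$d,\bar d\colon\mu_4\times\mu_{200}\to\cD$ by
\[
 d(z,y)=\diag(z^{-2},zy,zy^{-1}),\qquad \bar d(z,y)=d(z,y^{40}).
\]
Comparing $5$-primary components gives the following observation.
\begin{itemize}[leftmargin=2.5em]
\item[$(*)$] If the order of $y$ is divisible by $5$, then the entries of $d(z,y)$
are distinct, and only the first lies in $\mu_4$. This remains true after multiplying
the entries by elements of $\mu_4$.
\end{itemize}

\begin{definition}\label{def:system}
A \emph{system of length $r$} is a list of subgroups $C_1,\dots,C_r$ of
$\mu_4\times\mu_{200}$ and of signs $\varepsilon_1,\dots,\varepsilon_r\in\{\pm1\}$
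such that for all $z\in\mu_4$ and $n\in\Z$:
\begin{enumerate}[label=\upshape(\alph*)]
\item if $(z,\xi^n)\in C_j$ and $4\mid n$, then $z=1$;
\item the sum $\sum_j\varepsilon_j1_{C_j}(z,\xi^n)$ is $z^2$ if $n$ is odd, and $0$
if $n$ is even.
\end{enumerate}
\end{definition}

\begin{lemma}\label{lem:system}
The cyclic groups with the following generators and signs form a system of length $8$:
\[
\begin{array}{cccccccc}
(1,\xi)&(-1,\xi)&(i,\xi)&(-i,\xi)&(-1,\xi^2)&(-1,\xi^2)&(1,\xi^2)&(1,\xi^2)\\
+&+&-&-&+&+&-&-
\end{array}
\]
\end{lemma}
\begin{proof}
Each group contains at most one element $(z,\xi^n)$ for a given $n$. If $n$ is odd,
then only the first four contain one, and the values of $z$ are $1,-1,i^n,-i^n$. If
$n\equiv2\bmod4$, then the eight values are $1,1,-1,-1,-1,-1,1,1$. If $4\mid n$, then
they are all $1$. Both conditions follow.
\end{proof}

Fix a system of length $r$, and let $A=C_1\times\dots\times C_r$. Define homomorphisms
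$A\to\cD$ by
\[
 \rho_0(a)=\prod_j\bar d(a_j),\qquad
 \rho_1(a)=\prod_{\varepsilon_j=1}\bar d(a_j)\prod_{\varepsilon_j=-1}\tau\bigl(\bar d(a_j)\bigr),
\]
and, for every $\pi=(\pi_1,\dots,\pi_r)\in S_3^r$, by
\[
 \rho_\pi(a)=\prod_j\pi_j\bigl(d(a_j)\bigr).
\]
We call $a\in A$ \emph{active} if the product $(z,y)=a_1\cdots a_r$ satisfies
$y^{40}\neq1$.

\begin{lemma}\label{lem:A}
Let $a\in A$.
\begin{enumerate}[label=\upshape(\arabic*)]
\item If $\rho_\pi(a)=1$ for all $\pi$, then $a=1$.
\item If $a^\ell=1$ for a prime number $\ell$, then $\rho_1(a)=1$.
\item Suppose that $a$ is active, and that some number $b$ is a diagonal entry of
$\rho_\pi(a)$ for every $\pi$. Then exactly one component of $a$ is non-trivial.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) Varying $\pi_j$ alone shows that $d(a_j)$ is scalar, hence trivial. The kernel of
$d$ is generated by $(-1,\xi^{100})$, which is not in $C_j$ by condition (a).

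(2) Write $a_j=(z,\xi^n)$. Then $n$ is divisible by $100$ or by $40$. In both cases we
have $\xi^{40n}=1$, and $z=1$ by condition (a). Hence $\bar d(a_j)=1$.

(3) Some component, say $a_1=(z,y)$, has $y^{40}\neq1$. By $(*)$, the entries
$d_1,d_2,d_3$ of $d(a_1)$ are distinct. Suppose that another component is
non-trivial. By (1), we can choose $\pi_2,\dots,\pi_r$ such that
$x=\prod_{j\geq2}\pi_j(d(a_j))=\diag(x_1,x_2,x_3)$ is not the identity.

In a $3\times3$ array, mark the position $(k,l)$ if $x_kd_l=b$. Each row has at most
one mark. By varying $\pi_1$, we see that the graph of each of the six permutations
contains a mark. A position lies on two of these graphs. So there are three marks,
and no two of them lie on a common graph. They are therefore in one column, and $x$
is scalar. This is a contradiction.
\end{proof}

\section{The lattices}\label{sec:lattices}

In this section we attach a pair of ball quotients to a system of length $r$.

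Let $V=E^3$, with the hermitian form $h=\diag(1,1,-\sqrt7)$, and let $G=\SU(V,h)$.
At the given real place of $F$ this group is $\SU(2,1)$. At the other one it is
compact, so $V$ has no non-zero isotropic vectors. For every compact open subgroup
$K\subset G(\A_f)$, the group $G(F)\cap K$ is a cocompact lattice in $\SU(2,1)$, and
strong approximation gives $G(\A_f)=G(F)K$; see \cite[Chapters 4 and 7]{PlR}. At an
inert place, hermitian spaces of a given dimension are classified by the parity of the
valuation of the determinant.

We choose a finite set $S$ of places of $F$, together with coordinates at each of
them. These choices depend only on $r$.
\begin{itemize}[leftmargin=*]
\item The prime $19$ splits in $F$ into two places $v_0$ and $v_1$, both inert in $E$.
At each of them, choose an orthogonal basis $e_1,e_2,e_3$ of $V_v$ with
\[
 h(e_1,e_1)=1,\qquad h(e_2,e_2)=h(e_3,e_3)=19.
\]
Also choose an embedding of $\mu_{20}$ into the group of elements of norm $1$ of $E_v$
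that is the identity on $\mu_4$.
\item Choose distinct places $w_\pi$, for $\pi\in S_3^r$, above prime numbers
$p\equiv1\bmod1400$. Such primes split completely in $E$. At each of these places,
choose an embedding $E\to F_v=\Q_p$, which identifies $G(F_v)$ with $\SL_3(\Q_p)$.
Also choose an embedding $\mu_{200}\to\Q_p^\times$ that agrees with it on $\mu_4$.
\end{itemize}
Let $S$ consist of $v_0$, $v_1$ and the $w_\pi$. We use the chosen embeddings without
further mention. Thus $\rho_0$, $\rho_1$ and $\rho_\pi$ take values in $G(F_{v_0})$,
$G(F_{v_1})$ and $G(F_{w_\pi})$, respectively. Reduction modulo the residue
characteristic $p$ is injective on the roots of unity involved.

For $v\in S$, let $N_v\subset G(F_v)$ be the group of matrices that are congruent to
$1$ modulo $p$ in the chosen coordinates. It is normalised by the diagonal elements of
$G(F_v)$ with unit entries. It is torsion-free, because $p$ is odd and unramified in $E$.

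For finite $v\notin S$, set $c_v=\sqrt7$ if $v\mid7$, and $c_v=1$ otherwise. Let $N_v$
be the stabiliser of a lattice in $V_v$ that is self-dual for $c_vh$. When $v\nmid7$,
we take the standard lattice. Put $N=\prod_vN_v$, and let
\[
 B=\{\diag(\zeta,\zeta^{-1},1):\zeta\in\mu_4\}\subset G(F_{v_0}).
\]

\begin{definition}
Listing the components at $v_0$, at $v_1$ and at the $w_\pi$, define compact open
subgroups of $G(\A_f)$ by
\begin{align*}
 K_1&=\bigl\{\bigl(\beta\rho_0(a),\ \rho_1(a),\ (\rho_\pi(a))_\pi\bigr):a\in A,\ \beta\in B\bigr\}\cdot N,\\
 K_2&=\bigl\{\bigl(\tau(\beta\rho_0(a)),\ \rho_1(a),\ (\rho_\pi(a))_\pi\bigr):a\in A,\ \beta\in B\bigr\}\cdot N.
\end{align*}
For $k\in\{1,2\}$, let $\Gamma_k=G(F)\cap K_k$, and let $X_k$ be the quotient of the
ball by $\Gamma_k$.
\end{definition}

\begin{proposition}\label{prop:torsionfree}
The groups $\Gamma_1$ and $\Gamma_2$ are torsion-free, and $\vol X_1=\vol X_2$.
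\end{proposition}
\begin{proof}
By Lemma \ref{lem:A}(1) we have $K_k/N\cong A\times B$. By strong approximation, both
lattices contain $G(F)\cap N$ with index $4|A|$, so their covolumes agree.

Suppose that $\gamma\in\Gamma_k$ has prime order $\ell$, and let $(a,\beta)$ be its
image in $A\times B$. Then $a^\ell=1$, so $\rho_1(a)=1$ by Lemma \ref{lem:A}(2). Hence
$\gamma$ lies in the torsion-free group $N_{v_1}$, which is impossible.
\end{proof}

If $a$ is not active, then $B\rho_0(a)$ consists of all elements of $\cD$ with entries
in $\mu_4$ and a given last entry. This set is stable under $\tau$. We therefore have
\begin{equation}\label{eq:f}
 1_{K_1}-1_{K_2}=\sum_{a\text{ active}}\ \sum_{x\in B\rho_0(a)}
 \bigl(1_{xN_{v_0}}-1_{\tau(x)N_{v_0}}\bigr)\otimes f_a,
\end{equation}
where $f_a$ is the indicator function of
\[
 \rho_1(a)N_{v_1}\times\prod_\pi\rho_\pi(a)N_{w_\pi}\times\prod_{v\notin S}N_v.
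\]

\section{Counting closed geodesics}\label{sec:count}

In this section we compare the conjugacy classes of $\Gamma_1$ and $\Gamma_2$.
Section \ref{sec:stab} reduces the comparison to local integrals, and Section
\ref{sec:local} evaluates them. The main result is Theorem \ref{thm:difference}.

We call $P\in\cO_E[X]$ \emph{loxodromic} if it is the characteristic polynomial of a
loxodromic element of $G(F)$. Since $\Gamma_k$ is cocompact and torsion-free, each of
its non-trivial elements $\gamma$ has such a characteristic polynomial. The
centraliser of $\gamma$ in $\Gamma_k$ is infinite cyclic, and we write $\gamma_0$ for
a generator. Define
\[
 n_k(P)=\sum_{[\gamma]}u(\gamma_0),
\]
where the sum is over the conjugacy classes in $\Gamma_k$ with characteristic
polynomial $P$.

\subsection{Stable conjugacy}\label{sec:stab}
Fix a loxodromic polynomial $P$. The centralisers of the elements with characteristic
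polynomial $P$ are canonically isomorphic to one anisotropic $F$-torus $T$. At the
given real place we have already fixed a Haar measure on $T$. At every other place,
give the maximal compact subgroup of $T(F_v)$ measure $1$. Give each $N_v$ measure $1$.
We write $O_\gamma(f)=\int_{T\backslash G}f(g^{-1}\gamma g)\,dg$ for orbital
integrals, both over $F_v$ and over $\A_f$.

By strong approximation, the $\Gamma_k$-classes in the $G(F)$-class of $\gamma$
correspond to the double cosets in
$T(F)\backslash\{g\in G(\A_f):g^{-1}\gamma g\in K_k\}/K_k$. Moreover, $u(\gamma_0)$ is
the covolume of $\langle\gamma_0\rangle$ in $T(F\otimes\R)$. Unfolding gives
\begin{equation}\label{eq:unfold}
 n_k(P)=\frac{\vol(T(F)\backslash T(\A))}{4|A|}\sum_\gamma O_\gamma(1_{K_k}),
\end{equation}
where $\gamma$ runs over the $G(F)$-classes with characteristic polynomial $P$.

\begin{lemma}\label{lem:reducible}
If $P$ is reducible over $E$, then $P=(X-b)Q$ with $b\in\mu_4$ and $Q$ irreducible.
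\end{lemma}
\begin{proof}
The eigenvectors for the eigenvalues $me^{\pm u}$ in \eqref{eq:lox} are isotropic, so
these eigenvalues are not in $E$. Hence the only root of $P$ in $E$ is $b=m^{-2}$. It
is an algebraic integer of absolute value $1$ in a CM field, so it is a root of unity.
\end{proof}

For a finite place $v$ and $f_v\in C_c^\infty(G(F_v))$, put
\[
 O^\st_v(P,f_v)=\sum_{\gamma}O_\gamma(f_v),\qquad
 O^\kappa_v(P,f_v)=\sum_{\gamma}\eta_v\bigl(h(e_\gamma,e_\gamma)\bigr)O_\gamma(f_v).
\]
Both sums run over the $G(F_v)$-classes with characteristic polynomial $P$. The second
is defined only for reducible $P$, and $e_\gamma$ is a generator of the $b$-eigenspace
of $\gamma$.

\begin{proposition}\label{prop:stab}
Let $f=\bigotimes_vf_v\in C_c^\infty(G(\A_f))$, and let $\gamma$ run over the
$G(F)$-classes with characteristic polynomial $P$. If $P$ is irreducible over $E$, then
$\sum_\gamma O_\gamma(f)$ is a multiple of $\prod_vO^\st_v(P,f_v)$. If $P$ is
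reducible, then
\[
 \sum_\gamma O_\gamma(f)=\frac12\prod_vO^\st_v(P,f_v)+\frac12\prod_vO^\kappa_v(P,f_v).
\]
\end{proposition}
\begin{proof}
We use the following result of Langlands and Kottwitz \cite{Lan}, \cite[\S\S6, 9]{Kot},
which applies because $G$ is simply connected. Fix $\gamma^*\in G(F)$ with
characteristic polynomial $P$. A $G(\A)$-class with this characteristic polynomial has
an invariant in $\bigoplus_vH^1(F_v,T)$, relative to $\gamma^*$. Tate--Nakayama duality
maps this group to the finite group $\mathfrak A$ of Galois coinvariants of $X_*(T)$.
The class meets $G(F)$ if and only if its image in $\mathfrak A$ is trivial. In that
case it contains exactly $|\ker^1(F,T)|$ rational classes, where $\ker^1(F,T)$ is the
group of everywhere locally trivial elements of $H^1(F,T)$.

At each real place there is only one class with characteristic polynomial $P$. The
Galois group acts on $X_*(T)=\{x\in\Z^3:x_1+x_2+x_3=0\}$ through $\{\pm1\}\times S_3$,
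and complex conjugation at the compact place acts as $-1$. Hence $\mathfrak A$ is the
group of coinvariants of $X_*(T)/2X_*(T)$. If $P$ is irreducible, then the image of
the Galois group in $S_3$ contains a $3$-cycle, so $\mathfrak A=0$. This proves the
first assertion.

Suppose that $P=(X-b)Q$. The image in $S_3$ has order $2$, so $\mathfrak A=\Z/2\Z$.
The field $L=E[X]/(Q)$ has an involution that extends complex conjugation and inverts
$X$. Let $L_0$ be its fixed field, so that $L=L_0E$. Then $T$ is the norm-one torus of
$L/L_0$, viewed over $F$. By the Hasse norm theorem, $\ker^1(F,T)$ is trivial. The map
to $\mathfrak A$ is the norm residue symbol of $L/L_0$, which is
$\eta\circ\Nm_{L_0/F}$.

A local invariant, represented by $\alpha\in(L_0\otimes F_v)^\times$, rescales the
$L$-hermitian form on the orthogonal complement of the $b$-eigenspace by $\alpha$. This
multiplies the determinant of that complement by $\Nm_{L_0/F}(\alpha)$. Since the
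determinant of $V_v$ is fixed, the class of $h(e_\gamma,e_\gamma)$ changes by the same
factor. Finally, $h(e_{\gamma^*},e_{\gamma^*})$ is totally positive, so the product of
its symbols at the finite places is $1$. Thus a class $(\gamma_v)_v$ is rational if and
only if $\prod_{v\nmid\infty}\eta_v(h(e_{\gamma_v},e_{\gamma_v}))=1$. The formula follows.
\end{proof}

\begin{remark}\label{rmk:vigneras}
Conjugating $f_v$ by an element of $\U(V)(F_v)$ changes neither $O_v^\st$ nor
$O_v^\kappa$. So two torsion-free congruence lattices in $G(F)$ whose levels are
conjugate under $\U(V)(\A_f)$ have the same numbers $n(P)$. This is why Vign\'eras's
construction cannot be used in this group.
\end{remark}

\subsection{Local integrals}\label{sec:local}
We begin with the places in $S$. Let $P_x$ denote the characteristic polynomial of a
matrix $x$.

\begin{lemma}\label{lem:local}
Let $v\in S$ have residue characteristic $p$. Let $x\in G(F_v)$ be diagonal, with
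entries that are units and distinct modulo $p$. Let $P$ be loxodromic.
\begin{enumerate}[label=\upshape(\arabic*)]
\item If $P\not\equiv P_x\bmod p$, then no element of $xN_v$ has characteristic
polynomial $P$.
\item If $P\equiv P_x\bmod p$, then exactly one $G(F_v)$-class with characteristic
polynomial $P$ meets $xN_v$. It contains a diagonal matrix $\gamma\equiv x\bmod p$, and
$O_\gamma(1_{xN_v})=i_v$, where $i_v=(p+1)^2$ if $v$ is inert and $i_v=(p-1)^2$ if $v$
is split.
\end{enumerate}
\end{lemma}
\begin{proof}
Part (1) is clear. We prove (2) for inert $v$; the split case is the same, without the
conditions on norms. By Hensel's lemma, the roots of $P$ lie in $E_v$. The map
$\lambda\mapsto\bar\lambda^{-1}$ permutes them and fixes their residues, so they have
norm $1$. Hence there is a unique diagonal $\gamma\in xN_v$ with $P_\gamma=P$.

Let $\gamma_1\in xN_v$ also have characteristic polynomial $P$. It has eigenvectors
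$\tilde e_k\equiv e_k\bmod p$, and these are pairwise orthogonal. Since $h(e_k,e_k)$
divides $p$, we have
\[
 h(\tilde e_k,\tilde e_k)/h(e_k,e_k)\equiv1\bmod p.
\]
The norm is surjective on principal units, so we may rescale the $\tilde e_k$ to make
these ratios equal to $1$. The matrix with columns $\tilde e_k$ is then unitary and
congruent to $1$. Dividing its first column by its determinant gives an element of
$N_v$ that conjugates $\gamma$ to $\gamma_1$.

It follows that $\{g:g^{-1}\gamma g\in xN_v\}=T(F_v)N_v$. The orbital integral is
therefore $\vol(T(F_v)\cap N_v)^{-1}=i_v$.
\end{proof}

We next describe the reducible polynomials that will occur. Let $t\in\cO_F$ satisfy
$|t|>2$ and $|t'|<2$, and let $z\in\mu_4$. Put
\[
 P_{z,t}=(X-z^{-2})(X^2-ztX+z^2),\qquad R_{z,t}=t-z-\bar z\in\cO_F.
\]
The value of the quadratic factor at $z^{-2}$ is $-z^{-1}R_{z,t}$.

\begin{lemma}\label{lem:exists}
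The four polynomials $P_{z,t}$, for $z\in\mu_4$, are loxodromic. They have the same
torus $T_t$, namely the norm-one torus of $L_0(i)/L_0$, where $L_0=F(\sqrt{4-t^2})$.
\end{lemma}
\begin{proof}
The matrix $g=\left(\begin{smallmatrix}0&-1\\1&t\end{smallmatrix}\right)$ preserves the
hermitian form $\left(\begin{smallmatrix}2&t\\t&2\end{smallmatrix}\right)$. The
orthogonal sum of this form and $\langle\sqrt7/(t^2-4)\rangle$ has the same
determinant and signatures as $h$. By Landherr's classification of hermitian forms, it
is isometric to $h$. The elements $zg\oplus z^{-2}$ have the required characteristic
polynomials and a common centraliser. The element $i(g-g^{-1})$ is self-adjoint with
square $4-t^2$, which identifies $L_0$.
\end{proof}

For finite $v\notin S$, let $H_v$ be $\GL_2(F_v)$ if $v$ is split, and the quasi-split
unitary group in two variables if $v$ is inert. Let $J_v(t)$ be the stable orbital
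integral of the indicator function of a hyperspecial subgroup of $H_v$, at the
polynomial $X^2-tX+1$. Here that subgroup and the maximal compact subgroup of the
centraliser have measure $1$. We have $J_v(t)=1$ for almost all $v$. We have
$J_v(t)\geq1$ for all $v$, because the hyperspecial subgroup contains a copy of
$\SL_2(\cO_{F_v})$, and hence the matrix $g$ above.

\begin{proposition}\label{prop:FL}
For every finite $v\notin S$ we have
\[
 O_v^\kappa(P_{z,t},1_{N_v})=\eta_v(c_v)\,\eta_v(R_{z,t})\,|R_{z,t}|_v^{-1}J_v(t).
\]
\end{proposition}
\begin{proof}
Let $q_v$ be the size of the residue field. Suppose first that $v$ is inert, so that
$q_v$ is odd. The fundamental lemma for $\U(3)$ and its endoscopic group
$\U(2)\times\U(1)$ is the following statement; see \cite[Proposition 4.9.1]{Rog},
\cite{BR} and \cite{Fli}. Take a form that has a self-dual lattice, and a regular
semisimple element with integral characteristic polynomial $(X-b)Q$, where $b\bar b=1$.
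Then the $\kappa$-orbital integral of the stabiliser of the lattice is
$(-q_v)^{\ord_vQ(b)}$ times the stable orbital integral of the hyperspecial subgroup
of $H_v$ at $Q$. If $v$ is split, then the same holds with $q_v$ in place of $-q_v$, by
parabolic descent from $\GL_3$ to $\GL_2\times\GL_1$.

The centraliser in $\U(V)$ is the product of $T$ and the unitary group of the
$b$-eigenspace. So the classes and the integrals are the same for $\U(V)$ as for $G$.
Passing from $c_vh$ to $h$ contributes the factor $\eta_v(c_v)$. Finally, the stable
integral at $X^2-ztX+z^2$ equals $J_v(t)$, since the scalar $z$ is central and lies in
the hyperspecial subgroup.
\end{proof}

\subsection{The difference formula}
\begin{definition}\label{def:T}
Let $\cT$ be the set of $t\in\cO_F$ with $|t|>2$ and $|t'|<2$ for which there is a
primitive $200$-th root of unity $y$ such that
\begin{equation}\label{eq:cong}
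 t\equiv y+y^{-1}\ \text{ at every }w_\pi,\qquad
 t\equiv y^{40}+y^{-40}\ \text{ at }v_0\text{ and }v_1.
\end{equation}
\end{definition}

The congruences are modulo the maximal ideals, and they determine $y$ up to inversion.
If $t\in\cT$, then the roots of $X^2-tX+1$ modulo $v_1$ have order $5$, so
$-t\notin\cT$. It follows that the polynomials $P_{z,t}$, for
$(z,t)\in\mu_4\times\cT$, are distinct. For $t\in\cT$, put
\begin{equation}\label{eq:omega}
 \omega(t)=\frac{i_S}{2|A|}\,\vol\bigl(T_t(F)\backslash T_t(\A)\bigr)\prod_{v\notin S}J_v(t)>0,
 \qquad\text{where }i_S=\prod_{v\in S}i_v.
\end{equation}

\begin{theorem}\label{thm:difference}
For all $z\in\mu_4$ and $t\in\cT$ we have
\[
 n_2(P_{z,t})-n_1(P_{z,t})=\omega(t)\,z^2\,(t-z-\bar z)(t'-z-\bar z).
\]
For every other loxodromic polynomial $P$ we have $n_1(P)=n_2(P)$.
\end{theorem}
\begin{proof}
We insert \eqref{eq:f} into \eqref{eq:unfold} and apply Proposition \ref{prop:stab}
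to each term. Let $a$ be active and let $x=\beta\rho_0(a)$ with $\beta\in B$. By $(*)$,
Lemma \ref{lem:local} applies to $x$ and to $\tau(x)$. They have the same
characteristic polynomial, so
\[
 O^\st_{v_0}\bigl(P,1_{xN_{v_0}}-1_{\tau(x)N_{v_0}}\bigr)=0.
\]
This proves the theorem for irreducible $P$.

Let $P=(X-b)Q$ be reducible, so that $b\in\mu_4$. Only the $\kappa$-integrals remain.
Suppose that the term indexed by $(a,\beta)$ is non-zero. Then $P$ is congruent to
$P_{\rho_\pi(a)}$ at every $w_\pi$, so $b$ is an entry of every $\rho_\pi(a)$. By Lemma
\ref{lem:A}(3), the element $a$ has a single non-trivial component $a_j=(z,y)$, and
$y^{40}\neq1$. By $(*)$ we have $b=z^{-2}$. At $v_0$, the number $b$ must be the first
entry of $x$, so $\beta=1$. The restriction of $z^{-1}\gamma^*$ to the orthogonal
complement of the $b$-eigenspace is unitary with determinant $1$, so its trace $t$ lies
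in $F$. Thus $P=P_{z,t}$, with $t\in\cO_F$, $|t|>2$ and $|t'|<2$.

For a term of this shape, Lemma \ref{lem:local} applies at every place of $S$. The term
vanishes unless \eqref{eq:cong} holds. If \eqref{eq:cong} holds, then the local factors
are as follows.
\begin{itemize}[leftmargin=*]
\item At $v_0$, the $b$-eigenvector is $e_1$ for $x$ and $e_2$ for $\tau(x)$. Since
$\eta_{v_0}(19)=-1$, the factor is $2i_{v_0}$.
\item At $v_1$, the $b$-eigenvector is $e_1$ if $\varepsilon_j=1$, and $e_2$ otherwise.
The factor is $\varepsilon_ji_{v_1}$.
\item At $w_\pi$, the factor is $i_{w_\pi}$.
\end{itemize}
Now fix $(z,y)$ and sum over $j$. By Definition \ref{def:system}(b), the total
contribution of the places in $S$ is $2i_Sz^2$ if $y$ is an odd power of $\xi$, and $0$
otherwise. As $y^{40}\neq1$, the first case means that $y$ is primitive. So
$n_1(P)=n_2(P)$ unless $P=P_{z,t}$ with $t\in\cT$. In that case the pair $(z,t)$ is
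unique and there are two choices of $y$, so the places in $S$ contribute $4i_Sz^2$.

It remains to multiply the factors of Proposition \ref{prop:FL}. We have
$\prod_{v\notin S}\eta_v(c_v)=-1$. The polynomial $P_{z,t}$ is separable modulo every
$v\in S$, so $R=R_{z,t}$ is a unit at these places. The product formulas for $\eta$ and
for the absolute value give
\[
 \prod_{v\notin S,\ v\nmid\infty}\eta_v(R)|R|_v^{-1}
 =\prod_{v\mid\infty}\eta_v(R)|R|_v=RR'.
\]
Altogether,
\[
 n_1(P_{z,t})-n_2(P_{z,t})=
 \frac{\vol(T_t(F)\backslash T_t(\A))}{4|A|}\cdot\frac12\cdot4i_Sz^2\cdot(-RR')\prod_{v\notin S}J_v(t).
\]
Since $z+\bar z\in\Z$, we have $R'=t'-z-\bar z$, and the theorem follows.
\end{proof}

\section{Spectra}\label{sec:spectra}

In this section we prove Theorems \ref{thm:A} and \ref{thm:B}. Section \ref{sec:heat}
compares the heat traces of $X_1$ and $X_2$. Section \ref{sec:lower} bounds the
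weights $\omega(t)$ from below, and Section \ref{sec:proofs} concludes. We will use
the identities
\begin{equation}\label{eq:sums}
 \sum_{z\in\mu_4}z^2=0,\qquad\sum_{z\in\mu_4}z^2(z+\bar z)=0,\qquad
 \sum_{z\in\mu_4}z^2(z+\bar z)^2=8.
\end{equation}

\subsection{Heat traces}\label{sec:heat}
For $j\in\{0,1\}$ and $s>0$, let $Z^j_k(s)$ be the trace of $e^{-s\Delta}$ on the
$j$-forms of $X_k$. Put
\begin{align*}
 D(m,u)&=(e^u-e^{-u})(e^u+e^{-u}-m^3-m^{-3}),\\
 g_s(u)&=(2\pi s)^{-1/2}e^{-u^2/(2s)},\\
 \Phi^0_s(m,u)&=e^{-2s}g_s(u),\\
 \Phi^1_s(m,u)&=2e^{-2s}g_s(u)+(m^3+m^{-3})e^{-s/2}g_s(u).
\end{align*}
The following is a standard case of Selberg's trace formula. We include the
computation of its terms.

\begin{proposition}\label{prop:trace}
There are functions $I^0$ and $I^1$, independent of $k$, such that
\[
 Z^j_k(s)=\vol(X_k)I^j(s)+\sum_Pn_k(P)\frac{\Phi^j_s(m_P,u_P)}{D(m_P,u_P)}.
\]
The sum runs over the loxodromic polynomials and converges absolutely, and
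$(m_P,u_P)$ is defined by \eqref{eq:lox}.
\end{proposition}
\begin{proof}
Let $\varphi$ be the fibrewise trace of the heat kernel on $j$-forms of the ball, viewed
as a function on $\SU(2,1)$. The trace formula applies to $\varphi$; see \cite{Wal} and
\cite[\S2]{BM}. It expresses $Z^j_k(s)$ as the sum of a volume term and of
$\sum_{[\gamma]\neq1}u(\gamma_0)O_\gamma(\varphi)$.

Let $\pi_{n,\nu}$ be the principal series representation that is unitarily induced from
$(m,u)\mapsto m^ne^{i\nu u}$. By the formula for induced characters
\cite[Chapter X]{Kna}, we have $O_\gamma(\varphi)=\Phi(m,u)/D(m,u)$, where $\Phi$ is
determined by
\[
 \tr\pi_{n,\nu}(\varphi)=\int_{\U(1)\times\R}\Phi(m,u)\,m^ne^{i\nu u}\,dm\,du.
\]
The infinitesimal character of $\pi_{n,\nu}$ is
$(\frac n6+\frac{i\nu}2,-\frac n3,\frac n6-\frac{i\nu}2)$, so its Casimir eigenvalue is
$\frac{n^2}6-\frac{\nu^2}2-2$. By Kuga's lemma and Frobenius reciprocity,
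\[
 \tr\pi_{n,\nu}(\varphi)=d_j(n)\exp\Bigl(s\Bigl(\frac{n^2}6-\frac{\nu^2}2-2\Bigr)\Bigr),
\]
where $d_j(n)$ is the multiplicity of $m\mapsto m^n$ in the $j$-th exterior power of the
complexified tangent space. For $j=0$ the only weight is $0$. For $j=1$ the weights are
$0,0,3,-3$. Fourier inversion gives $\Phi=\Phi^j_s$.
\end{proof}

For $t\in\cT$, define $u_t>0$ by $e^{u_t}+e^{-u_t}=|t|$.

\begin{theorem}\label{thm:heat}
For all $s>0$ we have $Z^0_1(s)=Z^0_2(s)$ and
\begin{equation}\label{eq:oneforms}
 Z^1_1(s)-Z^1_2(s)=8e^{-s/2}\sum_{t\in\cT}\frac{\omega(t)}{\sqrt{t^2-4}}\,g_s(u_t).
\end{equation}
In particular, $X_1$ and $X_2$ are isospectral.
\end{theorem}
\begin{proof}
For $P=P_{z,t}$ we have $u_P=u_t$ and $m_P=\sgn(t)z$. Hence
\[
 m_P^3+m_P^{-3}=\sgn(t)(z+\bar z),\qquad
 D(m_P,u_P)=\sgn(t)\sqrt{t^2-4}\,(t-z-\bar z).
\]
Propositions \ref{prop:torsionfree} and \ref{prop:trace} and Theorem
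\ref{thm:difference} give
\[
 Z^j_2(s)-Z^j_1(s)=\sum_{t\in\cT}\frac{\sgn(t)\,\omega(t)}{\sqrt{t^2-4}}
 \sum_{z\in\mu_4}z^2(t'-z-\bar z)\,\Phi^j_s\bigl(\sgn(t)z,u_t\bigr).
\]
By \eqref{eq:sums}, the inner sum is $0$ for $j=0$, and it is
$-8\sgn(t)e^{-s/2}g_s(u_t)$ for $j=1$.
\end{proof}

\subsection{A lower bound}\label{sec:lower}
In this subsection, implied constants may depend on the system, on $S$ and on
$\epsilon$, but not on $t$ or $Y$.

\begin{lemma}\label{lem:classnumber}
Let $t\in\cT$ and $L_0=F(\sqrt{4-t^2})$. For every $\epsilon>0$ we have
$\omega(t)\gg|\disc L_0|^{1/2-\epsilon}$.
\end{lemma}
\begin{proof}
Since $J_v(t)\geq1$, it suffices to bound the volume in \eqref{eq:omega}. Put $T=T_t$
and $L=L_0(i)$. The field $L_0$ has two real places and one complex place, and $L$ has
four complex places. So the group of units of $L$ with norm $1$ to $L_0$ has rank $1$,
and its torsion is bounded. Let $\theta$ generate it modulo torsion. Then
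\[
 \vol(T(F)\backslash T(\A))\gg h_T\,u(\theta),
\]
where $h_T$ is the order of the quotient of $T(\A_f)$ by $T(F)$ and the maximal compact
subgroup.

By Hilbert's Theorem 90, $T(\A_f)$ is the quotient of the finite id\`eles of $L$ by those
of $L_0$, and $T(F)=L^\times/L_0^\times$. Since $L/L_0$ is unramified at all finite
places, the maximal compact subgroup is the image of the unit id\`eles. Hence $h_T$ is
the order of the cokernel of the map from the class group of $L_0$ to that of $L$. In
particular, $h_T\geq h_L/h_{L_0}$.

The units of $L_0$ and $\theta$ generate a subgroup of finite index in the units of $L$,
so $\Reg_L\ll\Reg_{L_0}\,u(\theta)$. The volume is therefore
$\gg h_L\Reg_L/(h_{L_0}\Reg_{L_0})$. The Brauer--Siegel theorem \cite{Bra} states that
$h\Reg=|\disc|^{1/2+o(1)}$ for number fields of fixed degree. Since
$|\disc L|=|\disc L_0|^2$, the lemma follows.
\end{proof}

\begin{lemma}\label{lem:lower}
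For every $\epsilon>0$ and all sufficiently large $Y$ we have
\[
 \sum_{t\in\cT,\ Y\leq t\leq2Y}\omega(t)\gg Y^{2-\epsilon}.
\]
\end{lemma}
\begin{proof}
Consider the $t\in\cT$ with $Y\leq t\leq2Y$ and $|t'|\leq1$. For a fixed $y$, the
conditions \eqref{eq:cong} define a coset of a fixed ideal of $\cO_F$. Multiplication by
a suitable unit preserves this ideal, and turns our box into one whose sides both have
size about $\sqrt Y$. So there are $\gg Y$ such $t$.

A non-zero ideal $\mathfrak c$ has $O(Y/\Nm\mathfrak c)$ non-zero elements $x$ with
$|x|\leq3Y$ and $|x'|\leq3$. Indeed, there are none unless $\Nm\mathfrak c\leq9Y$, and
any two of them differ by at least $\Nm\mathfrak c/6$ as real numbers. Apply this to
$\mathfrak c=\mathfrak b^2$ and $x=t\pm2$. The series
$\sum_{\mathfrak b}(\Nm\mathfrak b)^{-2}$ converges. Hence there is a constant $Y_0$ such
that, for at least half of our $t$, neither $t-2$ nor $t+2$ is divisible by the square of
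an ideal of norm greater than $Y_0$.

The numbers $t-2$ and $t+2$ are coprime away from $2$, and a prime ideal that divides
$t^2-4$ to an odd power ramifies in $L_0$. So for these $t$ we have
\[
 |\disc L_0|\gg|\Nm_{F/\Q}(t^2-4)|\gg Y^2.
\]
Lemma \ref{lem:classnumber} completes the proof.
\end{proof}

\subsection{Proofs of the main theorems}\label{sec:proofs}

\begin{proof}[Proof of Theorem \ref{thm:A}]
For every system, $X_1$ and $X_2$ are isospectral ball quotients, by Proposition
\ref{prop:torsionfree} and Theorem \ref{thm:heat}. Put $\delta=b_1(X_1)-b_1(X_2)$. By the
Hodge theorem, there is a constant $\lambda>0$ such that
\[
 Z^1_1(s)-Z^1_2(s)=\delta+O(e^{-\lambda s})\qquad\text{as }s\to\infty.
\]
All terms in \eqref{eq:oneforms} are positive. Keep only those with $e^s\leq t\leq2e^s$.
For them we have $u_t\leq s+\log2$, so $g_s(u_t)\gg s^{-1/2}e^{-s/2}$. Lemma
\ref{lem:lower} gives, for every $\epsilon>0$ and all large $s$,
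\[
 Z^1_1(s)-Z^1_2(s)\gg e^{-s/2}\cdot e^{(2-\epsilon)s}\cdot e^{-s}\cdot s^{-1/2}e^{-s/2}
 =s^{-1/2}e^{-\epsilon s}.
\]
Taking $\epsilon<\lambda$, we conclude that $\delta$ is a positive integer.

It remains to make $\delta$ large. The number $\delta$ is the limit of
\eqref{eq:oneforms} as $s\to\infty$. By \eqref{eq:omega}, the product $|A|\delta$ is
therefore the same for all systems of a given length. Let $n\geq1$. Extend the system of
Lemma \ref{lem:system} by $2n$ further groups, $n$ with each sign, in two ways: by trivial
groups, or by copies of $\langle(1,\xi)\rangle$. Both extensions are systems, and $|A|$ is
$200^{2n}$ times larger for the second. Since $\delta\geq1$ for the second, we have
$\delta\geq200^{2n}$ for the first. As $q(X_1)-q(X_2)=\delta/2$, the theorem follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:B}]
The multiset of lengths of primitive closed geodesics of $X_k$ determines the sum
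$\sum_{u_P=u}n_k(P)$ for every $u>0$. By Lemma \ref{lem:lower}, there exists $t\in\cT$.
Since $-t\notin\cT$, Theorem \ref{thm:difference} and \eqref{eq:sums} give
\[
 \sum_{u_P=u_t}\bigl(n_2(P)-n_1(P)\bigr)
 =\omega(t)\sum_{z\in\mu_4}z^2(t-z-\bar z)(t'-z-\bar z)=8\,\omega(t)\neq0.\qedhere
\]
\end{proof}

\end{document}
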